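\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Qlo}{Q_{\mathrm{lo}}}
\newcommand{\Qhi}{Q_{\mathrm{hi}}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
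\newcommand{\pfstep}[1]{\par\smallskip\emph{#1.}}

\begin{document}

\title[Local well-posedness of Yang-Mills in $H^{1}$]{An elementary proof of local well-posedness in $H^{1}$ for the Yang-Mills equations in the temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Yang-Mills equations on $\R^{1+3}$ are locally well-posed in the temporal gauge for arbitrarily large data in $(\dot{H}^{1} \cap L^{3}) \times L^{2}$. This is a theorem of Klainerman and Machedon, in the form given to it by Oh. After one time-independent gauge transform, the solution is obtained from the implicit function theorem. No heat flow, localization of the data, $X^{s,b}$ space or prior existence theory for smooth solutions is needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
At the regularity $H^{1}$, the Yang-Mills equations on $\R^{1+3}$ have to be solved with the help of their null structure. This structure is visible in the Coulomb gauge, which cannot in general be imposed globally on large data. Earlier proofs of large data well-posedness get around the difficulty by localizing in space-time \cite{KM95, OT} or by coupling the equations to the Yang-Mills heat flow \cite{Oh}.

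We show that neither device is necessary. It is enough to impose the Coulomb condition \emph{at the initial time and at high frequencies only}. This requires smallness only in $\dot{H}^{1}$, which scaling provides. The evolution can then be constructed directly in the temporal gauge.

\subsection{The Yang-Mills equations in the temporal gauge}
Let $\mathfrak{G}$ be a matrix Lie group whose Lie algebra $\g$ carries an Ad-invariant inner product $(\cdot, \cdot)$. A $\g$-valued 1-form $A_{\mu}$ has the covariant derivative $\D_{\mu} = \rd_{\mu} + [A_{\mu}, \cdot\,]$ and the curvature $F_{\mu \nu} = \rd_{\mu} A_{\nu} - \rd_{\nu} A_{\mu} + [A_{\mu}, A_{\nu}]$. We always work in the temporal gauge $A_{0} = 0$, and write $A = (A_{1}, A_{2}, A_{3})$ and $E = \rd_{t} A$. Repeated latin indices are summed over $1,2,3$. The Yang-Mills equations $\D^{\mu} F_{\nu \mu} = 0$ then consist of the laws of Gauss and Amp\`ere:
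\begin{align}
	\D^{j} E_{j} &= 0, \label{eq:gauss} \\
	\rd_{t} E_{i} &= \D^{j} F_{ji} = \Delta A_{i} - \rd_{i} \dv A + N_{i}(A), \label{eq:ampere}
\end{align}
where
\begin{equation} \label{eq:N}
	N_{i}(A) = 2 [A^{j}, \rd_{j} A_{i}] + [\dv A, A_{i}] - [A^{j}, \rd_{i} A_{j}] + [A^{j}, [A_{j}, A_{i}]].
\end{equation}
By a \emph{solution} we mean a distributional solution of both equations. Its \emph{data} are $(\Ab, \Eb) = (A, E)\vert_{t=0}$, and they must obey the constraint
\begin{equation} \label{eq:constraint}
	\dv \Eb + [\Ab^{j}, \Eb_{j}] = 0.
\end{equation}
The equations are invariant under time-independent gauge transforms and under the scaling
\begin{equation} \label{eq:scaling}
	A(t,x) \mapsto T A(Tt, Tx).
\end{equation}
The latter multiplies the $\dot{H}^{1} \times L^{2}$ norm of the data by $T^{1/2}$ and preserves the $L^{3}$ norm of $\Ab$.

\subsection{Statement of the Main Theorem}
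We use the classes of data and solutions from \cite{Oh}.

\begin{definition}
A pair $(\Ab, \Eb) \in (\dot{H}^{1} \cap L^{3}) \times L^{2}$ is \emph{admissible} if it satisfies \eqref{eq:constraint}. A solution on a time interval $J$ is \emph{admissible} if
\[
	A \in C(J, \dot{H}^{1} \cap L^{3}), \qquad \rd_{t} A \in C(J, L^{2}),
\]
and $A$ is a limit of smooth solutions in this topology.
\end{definition}

The convergence may be taken to be uniform on $J$, or only on its compact subintervals. We prove existence in the first sense and uniqueness in the second.

\begin{MainTheorem}
There are constants $c, C > 0$, depending only on $\mathfrak{G}$ and the inner product, with the following property. Let $\calI > 0$ and $T^{\star} = c \, \calI^{-2}$. Let $(\Ab, \Eb)$ be admissible data with $\nrm{\Ab}_{\dot{H}^{1}} + \nrm{\Eb}_{L^{2}} \leq \calI$.
\begin{enumerate}
\item There is a unique admissible solution $A$ on $(-T^{\star}, T^{\star})$ with these data. For $|t| < T^{\star}$ and each $i$,
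\[
	\nrm{\rd_{t,x} A_{i}(t)}_{L^{2}} \leq C \calI, \qquad
	\nrm{A_{i}(t)}_{L^{3}} \leq \nrm{\Ab_{i}}_{L^{3}} + C (T^{\star})^{1/2} \calI.
\]
\item Let $A'$ be the solution with admissible data $(\Ab', \Eb')$ obeying the same bound, and put $\delta = \nrm{\Ab - \Ab'}_{\dot{H}^{1}} + \nrm{\Eb - \Eb'}_{L^{2}}$. For $|t| < T^{\star}$ and each $i$,
\begin{align*}
	\nrm{\rd_{t,x} (A_{i} - A'_{i})(t)}_{L^{2}} &\leq C \delta, \\
	\nrm{(A_{i} - A'_{i})(t)}_{L^{3}} &\leq \nrm{\Ab_{i} - \Ab'_{i}}_{L^{3}} + C (T^{\star})^{1/2} \delta.
\end{align*}
\item If $\rd_{x} \Ab, \Eb \in H^{m}$ for an integer $m \geq 0$, then $\rd_{t,x} A \in C^{k_{1}}((-T^{\star}, T^{\star}), H^{k_{2}})$ for all integers $k_{1}, k_{2} \geq 0$ with $k_{1} + k_{2} \leq m$.
\end{enumerate}
\end{MainTheorem}

This is the Main Theorem of Oh \cite{Oh}, where it is proved with the Yang-Mills heat flow. The result goes back to Klainerman-Machedon \cite{KM95}, who used Coulomb gauges on truncated cones. Selberg-Tesfahun \cite{ST} treat finite energy data in the Lorenz gauge, with some loss of regularity for the potential.

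The work closest to ours is that of Tao \cite{Tao}, who solved the equations in the temporal gauge for small data in $H^{s} \times H^{s-1}$, $s > 3/4$. His proof rests on seven multilinear estimates in two kinds of $X^{s,b}$ spaces. As he points out, scaling does not remove the smallness assumption, because the $L^{2}$ norm of $A$ is supercritical. Oh-Tataru \cite{OT} removed it by excising and extending solutions of the constraint equation and then patching local solutions together. Gavrus \cite{Gav} deduced Lipschitz dependence in global Sobolev spaces by square summation.

We take three things from \cite{Tao}: the Hodge decomposition of the temporal gauge equations, the use of an initial gauge transform (attributed there to Keel), and an $L^{4}_{x} L^{2}_{t}$ estimate for waves. The simplification comes from two changes. The first is a different treatment of low frequencies, after which no norm of $A$ below $\dot{H}^{1}$ enters the construction. Treating low frequencies separately parallels the caloric-temporal gauge of \cite{Oh}, with a Fourier cutoff in place of the heat flow. The second is a single integration by parts, which replaces the hybrid $X^{s,b}$ estimates of \cite{Tao}. Our argument is tailored to $H^{1}$ and does not recover the results of \cite{Tao, OT} below that regularity.

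\subsection{Overview of the arguments}
By scaling, we may assume that the data are small in $\dot{H}^{1} \times L^{2}$ and that the time interval is $[-1,1]$.

\pfstep{1. The initial gauge}
A gauge transform in $\mathrm{Id} + H^{2}$ removes the curl-free part of $\Ab$ at frequencies $|\xi| \geq 1$. On these frequencies $\Delta \colon H^{2} \to L^{2}$ is invertible, so the implicit function theorem applies.

\pfstep{2. The reduced system}
The divergence-free part of $A$ solves a wave equation. For the curl-free part we may use either of the two laws. The Gauss law gains regularity, but one has to invert the divergence, which is singular at $\xi = 0$. The Amp\`ere law loses regularity, but there is nothing to invert. We use the first for $|\xi| \geq 1$ and the second for $|\xi| < 1$.

\pfstep{3. The bilinear estimates}
The curl-free part turns out to lie in the Besov space $\dot{B}^{3/2}_{2,1}$, so its contributions to $N(A)$ are handled by H\"older's inequality. What remains is the classical null form $[A^{j}, \rd_{j} A_{i}]$ and the expression $[A^{j}, \rd_{\mu} A_{j}]$, which occurs in both laws. Up to a total derivative, the derivative in the latter can be moved to the factor of lower frequency. In the wave equation the total derivative is killed by the Leray projection, and in the Gauss law it is integrated in time.

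\pfstep{4. Dependence on the data}
The resulting solution map is smooth and commutes with translations. Lipschitz dependence and persistence of spatial regularity follow with no further estimates.

\subsection{Outline of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} contain the notation and the linear tools. In Section \ref{sec:reduction} we reduce the Main Theorem to Theorems \ref{thm:gauge} and \ref{thm:evol}. The first is proved in Section \ref{sec:gauge}. The second is proved in Section \ref{sec:evol}, using the bilinear estimates of Section \ref{sec:bilinear}. Apart from textbook analysis, everything we use is proved here.

\section{Notations and Conventions} \label{sec:notation}
We write $\nb$ for the spatial gradient, $\rd = (\rd_{t}, \nb)$, $\Box = \rd_{t}^{2} - \Delta$, and $\nrm{\cdot}_{p}$ for the norm of $L^{p}(\R^{3})$. The space $\dot{H}^{1} = \{ f \in L^{6} : \nb f \in L^{2} \}$ has the norm $\nrm{\nb f}_{2}$, and $H^{\infty} = \bigcap_{m} H^{m}$. The Fourier transform is unitary. Space-time norms are taken over $I \times \R^{3}$, where $I = [-1,1]$. Estimates stated for scalar functions are applied to $\g$-valued ones by expanding in a basis of $\g$.

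The data lie in $\calH = \dot{H}^{1} \times L^{2}$, and are called \emph{regular} if $\nb \Ab, \Eb \in H^{\infty}$. Solutions lie in the Banach space
\[
	\calC = \{ \psi \in C(I, \dot{H}^{1}) : \rd_{t} \psi \in C(I, L^{2}) \}, \qquad \nrm{\psi}_{\calC} = \sup_{t \in I} \nrm{\rd \psi(t)}_{2}.
\]

Let $\Pi$ be the sharp Fourier cutoff to $|\xi| \geq 1$, and let $Q = \nb \Delta^{-1} \dv$. We set
\[
	P = 1 - Q, \qquad \Qlo = (1-\Pi) Q, \qquad \Qhi = \Pi Q, \qquad K = \nb \Delta^{-1} \Pi.
\]
Thus $P$, $\Qlo$, $\Qhi$ are mutually orthogonal projections with sum $1$, and $\Qhi = K \dv$.

From now on $\lambda$ and $\mu$ range over $2^{\mathbb{Z}}$, and $f_{\lambda}$ is the sharp Fourier cutoff of $f$ to $\lambda \leq |\xi| < 2 \lambda$. We use the Besov norm
\[
	\nrm{f}_{B} = \sum_{\lambda} \lambda^{1/2} \nrm{f_{\lambda}}_{2},
\]
which dominates the $\dot{H}^{1/2}$ norm. The divergence-free and the curl-free parts of $A$ will be placed, respectively, in the Banach spaces $S, Y \subset \calC$ with norms
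\[
	\nrm{\psi}_{S} = \nrm{\psi}_{\calC} + \nrm{\Box \psi}_{L^{1}_{t} L^{2}_{x}}, \qquad
	\nrm{\psi}_{Y} = \nrm{\psi}_{\calC} + \nrm{\nb \psi}_{L^{2}_{t} B} + \nrm{\rd_{t} \psi}_{L^{2}_{t} \dot{H}^{1/2}}.
\]

\section{Preliminaries} \label{sec:prelim}
\subsection{Basic inequalities}
If $\widehat{f}$ is supported in $|\xi| \leq 4 \lambda$, then Bernstein's inequality and the definition of $B$ give
\begin{equation} \label{eq:bernstein}
	\nrm{f}_{p} \lesssim \lambda^{3/2 - 3/p} \nrm{f}_{2} \quad (2 \leq p \leq \infty), \qquad \nrm{f}_{B} \lesssim \lambda^{1/2} \nrm{f}_{2}.
\end{equation}
Summing over dyadic pieces, we get $\nrm{v}_{\infty} + \nrm{\nb v}_{3} \lesssim \nrm{\nb v}_{B}$ for $v \in \dot{H}^{1}$. Hence, for $v, w \in \dot{H}^{1}$,
\begin{equation} \label{eq:product}
	\nrm{v \nb w}_{2} + \nrm{w \nb v}_{2} \lesssim \nrm{\nb v}_{B} \nrm{\nb w}_{2}.
\end{equation}
The Sobolev embedding $L^{3/2} \subset \dot{H}^{-1/2}$ gives
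\begin{equation} \label{eq:K}
	\nrm{K(fg)}_{H^{1/2}} \lesssim \nrm{fg}_{3/2} \leq \nrm{f}_{6} \nrm{g}_{2}.
\end{equation}
Finally, from $\nrm{f}_{3}^{2} \leq \nrm{f}_{2} \nrm{f}_{6}$ we obtain, for $\psi \in \calC$,
\begin{equation} \label{eq:L3}
	\nrm{\psi(t) - \psi(s)}_{3} \lesssim |t-s|^{1/2} \nrm{\psi}_{\calC}.
\end{equation}

\subsection{Estimates for the linear wave equation} \label{subsec:wave}
By the energy inequality, the solution of $\Box \psi = h$ with data $d \in \calH$ obeys $\nrm{\psi}_{S} \lesssim \nrm{d}_{\calH} + \nrm{h}_{L^{1}_{t} L^{2}_{x}}$. It is given by Duhamel's formula
\[
	\psi = \psi^{\mathrm{free}} + \int_{I} \chi_{s}(t) \psi^{s} \ud s, \qquad \psi^{s}(t) = \frac{\sin((t-s)|\nb|)}{|\nb|} h(s),
\]
where $\chi_{s}(t) = 1_{0<s<t} - 1_{t<s<0}$. The same formula holds with $\rd$ applied to $\psi$, $\psi^{\mathrm{free}}$ and $\psi^{s}$. A free wave is a sum of two \emph{half waves} $e^{\pm it |\nb|} f_{\pm}$, with $\nrm{f_{\pm}}_{\dot{H}^{1}}$ bounded by the $\calH$ norm of its data. If $\psi$ is a divergence-free vector field, so are all these pieces. By Minkowski's inequality, it therefore suffices to prove the bounds involving $S$ in Lemma \ref{lem:Z} and Proposition \ref{prop:null} for half waves, with $\nrm{f}_{\dot{H}^{1}}$ in place of the $S$ norm.

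For $q \in \{2, 4\}$, put $\theta = \frac{3}{4} - \frac{1}{q}$ and define
\[
	a_{\lambda}(\psi) = \lambda^{-\theta} \nrm{\rd \psi_{\lambda}}_{L^{4}_{x} L^{q}_{t}} + \lambda^{1-\theta} \nrm{\psi_{\lambda}}_{L^{4}_{x} L^{q}_{t}}, \qquad
	\nrm{\psi}_{Z_{q}}^{2} = \sum_{\lambda} a_{\lambda}(\psi)^{2}.
\]
Here the time norm is taken first. For waves, the next lemma is Strichartz's inequality when $q = 4$ and an estimate from \cite{Tao} when $q = 2$. We follow the proof given there.

\begin{lemma} \label{lem:Z}
We have $\nrm{\psi}_{Z_{2}} + \nrm{\psi}_{Z_{4}} \lesssim \nrm{\psi}_{S}$ and $\nrm{\psi}_{Z_{2}} \lesssim \nrm{\psi}_{Y}$.
\end{lemma}

\begin{proof}
For $g \in L^{2}(\Sph)$ let $\mathcal{E} g(x) = \int_{\Sph} e^{i x \cdot \omega} g(\omega) \ud \omega$. We first recall the classical proof of the Stein-Tomas inequality
\begin{equation} \label{eq:ST}
	\nrm{\mathcal{E} g}_{4} \lesssim \nrm{g}_{L^{2}(\Sph)}.
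\end{equation}
We may assume that $g$ is supported in one octant, so that $|\omega + \omega'| \geq 1$ for $\omega, \omega'$ in its support. The image of $\ud \omega \ud \omega'$ under $(\omega, \omega') \mapsto \omega + \omega'$ is $2 \pi |\xi|^{-1} 1_{|\xi|<2} \ud \xi$. Indeed, it is rotation invariant, and $|\omega + \omega'|^{2}$ is uniformly distributed on $[0,4]$. By Cauchy-Schwarz, for any test function $k$,
\[
	\Big| \iint g(\omega) g(\omega') k(\omega + \omega') \ud \omega \ud \omega' \Big| \leq \sqrt{2 \pi} \, \nrm{g}_{L^{2}(\Sph)}^{2} \nrm{k}_{2}.
\]
By Plancherel, this bounds $(\mathcal{E} g)^{2}$ in $L^{2}$ and proves \eqref{eq:ST}.

In polar coordinates,
\[
	e^{\pm it|\nb|} f_{\lambda}(x) = \int_{\lambda}^{2 \lambda} e^{\pm itr} h(r, x) \ud r, \qquad
	h(r,x) = (2\pi)^{-3/2} r^{2} \, \mathcal{E}[\widehat{f_{\lambda}}(r \, \cdot)](rx).
\]
By \eqref{eq:ST}, $\nrm{h}_{L^{2}_{r} L^{4}_{x}} \lesssim \lambda^{1/4} \nrm{f_{\lambda}}_{2}$. The inequalities of Hausdorff-Young in $t$, Minkowski, and H\"older in $r$ now give
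\[
	\nrm{e^{\pm it|\nb|} f_{\lambda}}_{L^{4}_{x} L^{q}_{t}} \lesssim \nrm{h}_{L^{4}_{x} L^{q'}_{r}} \leq \nrm{h}_{L^{q'}_{r} L^{4}_{x}} \lesssim \lambda^{\theta} \nrm{f_{\lambda}}_{2}.
\]
Hence $a_{\lambda}(e^{\pm it|\nb|} f) \lesssim \nrm{\nb f_{\lambda}}_{2}$, which proves the first claim.

For the second claim, Minkowski and \eqref{eq:bernstein} give $\nrm{w_{\lambda}}_{L^{4}_{x} L^{2}_{t}} \lesssim \lambda^{3/4} \nrm{w_{\lambda}}_{L^{2}_{t,x}}$. So for $q = 2$ we have $a_{\lambda}(\psi) \lesssim \lambda^{1/2} \nrm{\rd \psi_{\lambda}}_{L^{2}_{t,x}}$, and $\nrm{\psi}_{Z_{2}} \lesssim \nrm{\rd \psi}_{L^{2}_{t} \dot{H}^{1/2}} \lesssim \nrm{\psi}_{Y}$.
\end{proof}

\subsection{Smooth maps commuting with translations}
All our Banach spaces embed continuously in the distributions, and the spatial translations $\tau_{h}$ act on them isometrically. We call a map between two such spaces \emph{good} if it is defined and $C^{\infty}$ on an open ball centered at $0$, sends $0$ to $0$, and commutes with every $\tau_{h}$. After shrinking the ball, a good map is Lipschitz, and a composition of good maps is good.

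\begin{lemma} \label{lem:good}
The following statements hold.
\begin{enumerate}
\item If $G(d, y)$ is good and $\rd_{y} G(0,0)$ is invertible, then there is a good map $\Psi$ with $G(d, \Psi(d)) = 0$.
\item Let $\Psi$ be a good map from $\calH$ to a space $X$, and let $d = (\Ab, \Eb)$ be in its domain. If $\nb \Ab, \Eb \in H^{m}$, then $\rd_{x}^{\alpha} [\Psi(d)] \in X$ for $|\alpha| \leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the implicit function theorem, for $d$ in a small ball the equation has a unique solution $\Psi(d)$ in a fixed small ball, and $\Psi$ is smooth. Uniqueness gives $\Psi(\tau_{h} d) = \tau_{h} \Psi(d)$.

(2) The map $h \mapsto \tau_{h} d$ is $C^{m}$ from $\R^{3}$ into the domain of $\Psi$. Hence $h \mapsto \tau_{h} \Psi(d) = \Psi(\tau_{h} d)$ is $C^{m}$ into $X$. Its derivatives at $h = 0$ are, up to sign, the distributional derivatives of $\Psi(d)$ in $x$.
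\end{proof}

The argument for (2) is a familiar one; compare Ebin-Marsden \cite{EM}.

Our first example is the action of gauge transforms. For $\phi \in H^{2}(\R^{3}, \g)$, let
\[
	\calG_{\phi} A = e^{\phi} A e^{-\phi} - (\nb e^{\phi}) e^{-\phi}, \qquad \calG_{\phi}(\Ab, \Eb) = (\calG_{\phi} \Ab, \, e^{\phi} \Eb e^{-\phi}).
\]
The inverse of $\calG_{\phi}$ is $\calG_{-\phi}$. Since $H^{2}$ is a Banach algebra, $\phi \mapsto e^{\pm \phi} - \mathrm{Id}$ is smooth on $H^{2}$. Since $H^{2} \subset L^{\infty} \cap W^{1,3}$, multiplication by elements of $H^{2}$ is bounded on $L^{2}$, $\dot{H}^{1}$ and $\calC$. Therefore $(\phi, y) \mapsto \calG_{\phi} y$ is a good map from $H^{2} \times X$ to $X$, for $X = \dot{H}^{1}$, $\calH$ or $\calC$.

\section{Reduction of the Main Theorem to Theorems \ref{thm:gauge} and \ref{thm:evol}} \label{sec:reduction}
\subsection{Preliminary results}
We need three standard facts. The first, together with the idea of its proof, is from \cite[Proposition 1.2]{KM95}; see also \cite{Oh}.

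\begin{lemma}[Approximation] \label{lem:approx}
Any admissible pair $(\Ab, \Eb)$ is a limit in $(\dot{H}^{1} \cap L^{3}) \times L^{2}$ of regular admissible pairs.
\end{lemma}

\begin{proof}
Choose $A_{n}, G_{n} \in C^{\infty}_{c}$ with $A_{n} \to \Ab$ in $\dot{H}^{1} \cap L^{3}$ and $G_{n} \to \Eb$ in $L^{2}$. Let $D_{n} = \nb + [A_{n}, \cdot\,] \colon \dot{H}^{1} \to L^{2}$. Invariance of the inner product gives Kato's inequality $|\nb |\phi|| \leq |D_{n} \phi|$. Thus $\nrm{\phi}_{6} \lesssim \nrm{D_{n} \phi}_{2}$, and consequently $\nrm{\nb \phi}_{2} \lesssim (1 + \nrm{A_{n}}_{3}) \nrm{D_{n} \phi}_{2}$. So $D_{n}$ has closed range.

Let $D_{n} \phi_{n}$ be the orthogonal projection of $G_{n}$ onto this range, and set $E_{n} = G_{n} - D_{n} \phi_{n}$. Then $E_{n}$ is orthogonal to the range of $D_{n}$, which is the constraint for $(A_{n}, E_{n})$. Likewise, $\Eb$ is orthogonal to $\nb \phi_{n} + [\Ab, \phi_{n}]$, by \eqref{eq:constraint} and the density of $C_{c}^{\infty}$ in $\dot{H}^{1}$. Therefore
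\begin{align*}
	\nrm{D_{n} \phi_{n}}_{2}^{2} &= \langle G_{n} - \Eb, D_{n} \phi_{n} \rangle + \langle \Eb, [A_{n} - \Ab, \phi_{n}] \rangle \\
	&\lesssim \big( \nrm{G_{n} - \Eb}_{2} + \nrm{\Eb}_{2} \nrm{A_{n} - \Ab}_{3} \big) \nrm{D_{n} \phi_{n}}_{2},
\end{align*}
and $E_{n} \to \Eb$ in $L^{2}$. Finally, the constraint expresses $\Delta \phi_{n}$ as an affine function of $(\phi_{n}, \nb \phi_{n})$ with $C^{\infty}_{c}$ coefficients. By induction, $\nb \phi_{n} \in H^{k}$ for every $k$, so $E_{n} \in H^{\infty}$.
\end{proof}

\begin{lemma}[Regularity in time] \label{lem:time}
If $A \in \calC$ solves \eqref{eq:ampere} and $\rd A \in C(I, H^{m})$, then $\rd A \in C^{k_{1}}(I, H^{k_{2}})$ whenever $k_{1} + k_{2} \leq m$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $\rd^{\alpha} A \in C_{t} L^{2}$ for all space-time multi-indices with $1 \leq |\alpha| \leq m+1$ and $\alpha_{0} \leq k$. The case $k = 1$ is the hypothesis. Assume the claim for $k$. If $|\alpha| \leq m$ and $\alpha_{0} \leq k$, then by Sobolev $\rd^{\alpha} A$ lies in $C_{t} L^{6}$, and also in $C_{t} L^{3}$ when $\alpha \neq 0$. Apply $\rd^{\beta}$ to \eqref{eq:ampere}, with $|\beta| \leq m-1$ and $\beta_{0} = k-1$. The linear terms on the right are in $C_{t} L^{2}$. The others are products of type $L^{6} \cdot L^{3}$ or $L^{6} \cdot L^{6} \cdot L^{6}$. Hence $\rd^{\beta} \rd_{t}^{2} A \in C_{t} L^{2}$.
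\end{proof}

\begin{lemma}[Comparison with a smooth solution] \label{lem:compare}
Let $A'$ and $A^{(n)}$ be smooth solutions on an interval $J \ni 0$, with data in $\calH$. If the data of $A^{(n)}$ converge in $\calH$ to those of $A'$, then $A^{(n)}(t) \to A'(t)$ in $L^{2}_{\mathrm{loc}}$ for each $t \in J$.
\end{lemma}

\begin{proof}
Write $A = A^{(n)}$, $a = A - A'$, $e = E - E'$ and $f = F - F'$, and let $\D$ be the covariant derivative of $A$. From \eqref{eq:ampere} and the identity $\rd_{t} F_{jk} = \D_{j} E_{k} - \D_{k} E_{j}$, we get
\begin{gather*}
	\rd_{t} a = e, \qquad \rd_{t} e_{k} = \D^{j} f_{jk} + [a^{j}, F'_{jk}], \\
	\rd_{t} f_{jk} = \D_{j} e_{k} - \D_{k} e_{j} + [a_{j}, E'_{k}] - [a_{k}, E'_{j}].
\end{gather*}
Put $\rho = |a|^{2} + |e|^{2} + \sum_{j<k} |f_{jk}|^{2}$ and $p_{j} = 2 (e^{k}, f_{jk})$. Then $|p| \leq \rho$, and invariance of the inner product gives
\[
	|\rd_{t} \rho - \dv p| \lesssim (1 + |E'| + |F'|) \rho.
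\]
Integrating over a truncated light cone and using Gronwall's inequality, we obtain
\[
	\int_{|x| < R} \rho(t) \ud x \leq C_{A', R, t} \int_{|x| < R + |t|} \rho(0) \ud x.
\]
The constant does not depend on $n$, and the last integral tends to $0$ as $n \to \infty$.
\end{proof}

\subsection{Reduction of the Main Theorem}
The following two theorems concern the initial gauge and the time evolution, respectively.

\begin{theorem}[Coulomb gauge at high frequencies] \label{thm:gauge}
There is a good map $\Ab \mapsto \phi(\Ab)$ from $\dot{H}^{1}$ to $H^{2}(\R^{3}, \g)$ such that $\Qhi \calG_{\phi(\Ab)} \Ab = 0$.
\end{theorem}

\begin{theorem}[Time evolution] \label{thm:evol}
There is a good map $\calR$ from $\calH$ to $\calC$ with the following property. Suppose that $(\Ab, \Eb)$ lies in its domain, is regular, and satisfies \eqref{eq:constraint} and $\Qhi \Ab = 0$. Then $\calR(\Ab, \Eb)$ is a solution with data $(\Ab, \Eb)$.
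\end{theorem}

\begin{proof}[Proof of the Main Theorem]
For $d = (\Ab, \Eb)$, define
\[
	\Sigma(d) = \calG_{-\phi(\Ab)} \, \calR \big( \calG_{\phi(\Ab)} d \big).
\]
This is a good map from $\calH$ to $\calC$. Fix $\epsilon > 0$ so that $\Sigma$ is defined and Lipschitz on the open ball $\Omega \subset \calH$ of radius $2 \epsilon$, and set $c = \epsilon^{2}$. The scaling \eqref{eq:scaling} with $T = T^{\star}$ reduces the theorem to the case $\calI = \epsilon$, $T^{\star} = 1$.

\pfstep{Step 1: Existence}
First let $d \in \Omega$ be admissible and regular. By Lemma \ref{lem:good}(2), $\phi = \phi(\Ab) \in H^{\infty}$ and $\calG_{\phi} d$ is regular. The constraint is gauge covariant. So Theorems \ref{thm:gauge} and \ref{thm:evol} show that $\calR(\calG_{\phi} d)$ is a solution with data $\calG_{\phi} d$. It is smooth, by Lemmas \ref{lem:good}(2) and \ref{lem:time}. Hence $\Sigma(d)$ is a smooth solution with data $d$.

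Now let $d \in \Omega$ be any admissible pair, and take regular admissible $d_{n} \to d$ as in Lemma \ref{lem:approx}. Then $\Sigma(d_{n}) \to \Sigma(d)$ in $\calC$, so $\Sigma(d)$ has data $d$. By \eqref{eq:L3}, the convergence also holds in $C(I, L^{3})$. The nonlinear terms in \eqref{eq:gauss} and \eqref{eq:ampere} converge in $C(I, L^{3/2} + L^{2})$. Thus $\Sigma(d)$ is an admissible solution.

\pfstep{Step 2: Estimates and regularity}
The $L^{2}$ bounds in (1) and (2) hold because $\Sigma$ is Lipschitz and $\Sigma(0) = 0$. The $L^{3}$ bounds follow by applying \eqref{eq:L3} to $A_{i}$ and to $A_{i} - A'_{i}$. Part (3) follows from Lemmas \ref{lem:good}(2) and \ref{lem:time}.

\pfstep{Step 3: Uniqueness}
Let $A'$ be an admissible solution on $(-1,1)$ with data $d \in \Omega$. If $A'$ is smooth, then Lemma \ref{lem:compare}, applied to the solutions $\Sigma(d_{n})$ of Step 1, gives $A' = \Sigma(d)$. In general, $A'$ is a limit of smooth admissible solutions. Their data $d'_{n}$ converge to $d$, and so lie in $\Omega$ for large $n$. By the smooth case these solutions equal $\Sigma(d'_{n})$, and hence $A' = \lim \Sigma(d'_{n}) = \Sigma(d)$.
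\end{proof}

\section{Proof of Theorem \ref{thm:gauge}: The gauge for the initial data} \label{sec:gauge}
The map
\[
	G \colon \dot{H}^{1} \times \Pi H^{2} \to \Pi L^{2}, \qquad G(\Ab, \phi) = \Pi \dv (\calG_{\phi} \Ab),
\]
is good. Its derivative in $\phi$ at the origin is $-\Delta \colon \Pi H^{2} \to \Pi L^{2}$, which is invertible. Lemma \ref{lem:good}(1) provides a good map $\phi(\Ab)$ with $G(\Ab, \phi(\Ab)) = 0$. Applying $K$ to this equation gives $\Qhi \calG_{\phi(\Ab)} \Ab = 0$. \qed

\section{Bilinear estimates} \label{sec:bilinear}
The first estimate is the null form estimate of Klainerman-Machedon \cite{KM93, KM94}. The proof by plane waves follows Klainerman-Rodnianski \cite{KR}; compare the null frames of Tataru \cite{Tat}.

\begin{proposition} \label{prop:null}
If $u \in S$ is a divergence-free vector field and $\psi \in S$, then
\[
	\nrm{u \cdot \nb \psi}_{L^{2}_{t,x}} \lesssim \nrm{u}_{S} \nrm{\psi}_{S}.
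\]
\end{proposition}

\begin{proof}
By \S \ref{subsec:wave}, time reversal and density, we may assume that $u = e^{it|\nb|} f$ and $\psi = e^{\pm it|\nb|} g$, where $\dv f = 0$ and $\widehat{f}, \widehat{g} \in C^{\infty}_{c}(\R^{3} \setminus \{0\})$. In polar coordinates,
\[
	u(t,x) = \int_{\Sph} u_{\omega}(t + \omega \cdot x) \ud \omega, \qquad
	u_{\omega}(s) = (2 \pi)^{-3/2} \int_{0}^{\infty} e^{irs} \widehat{f}(r \omega) \, r^{2} \ud r.
\]
We have $\omega \cdot u_{\omega} = 0$, and by Plancherel $\int_{\Sph} \nrm{u_{\omega}}_{L^{2}(\R)}^{2} \ud \omega \lesssim \nrm{\nb f}_{2}^{2}$.

Fix $\omega$, and let $\perp$ denote the component orthogonal to $\omega$. On the null plane $t + \omega \cdot x = s$,
\[
	(\nb_{\perp} \psi)(s - \omega \cdot x, x) = (2 \pi)^{-3/2} \int e^{i x \cdot (\eta \mp |\eta| \omega)} e^{\pm i s |\eta|} \, i \eta_{\perp} \widehat{g}(\eta) \ud \eta.
\]
Off the line $\R \omega$, the map $\eta \mapsto \eta \mp |\eta| \omega$ is injective. Its Jacobian is $1 \mp \cos \gamma$, where $\gamma$ is the angle between $\eta$ and $\omega$. Changing variables and using Plancherel, we find
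\[
	\int |(\nb_{\perp} \psi)(s - \omega \cdot x, x)|^{2} \ud x = \int \frac{\sin^{2} \gamma}{1 \mp \cos \gamma} |\eta|^{2} |\widehat{g}(\eta)|^{2} \ud \eta \leq 2 \nrm{\nb g}_{2}^{2}.
\]
Since $u_{\omega} \cdot \nb \psi = u_{\omega} \cdot \nb_{\perp} \psi$, integration in $s$ gives
\[
	\nrm{u_{\omega}(t + \omega \cdot x) \cdot \nb \psi}_{L^{2}_{t,x}} \leq \sqrt{2} \, \nrm{u_{\omega}}_{L^{2}(\R)} \nrm{\nb g}_{2}.
\]
Now integrate in $\omega$ and apply Cauchy-Schwarz.
\end{proof}

The other two estimates come from a single identity, based on Bony's paraproduct \cite{Bony}.

\begin{proposition} \label{prop:para}
For $\varphi, \psi \in \calC$, we have
\begin{align}
	\nrm{P(\varphi \nb \psi)}_{L^{2}_{t,x}} &\lesssim \nrm{\varphi}_{Z_{4}} \nrm{\psi}_{Z_{4}}, \label{eq:para:x} \\
	\sup_{t \in I} \Big\Vert \int_{0}^{t} \varphi \, \rd_{t} \psi \ud s \Big\Vert_{B} &\lesssim \nrm{\varphi}_{Z_{2}} \nrm{\psi}_{Z_{2}} + \nrm{\varphi}_{\calC} \nrm{\psi}_{\calC}. \label{eq:para:t}
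\end{align}
\end{proposition}

\begin{proof}
We may assume that $\varphi$ and $\psi$ have finitely many dyadic pieces. Indeed, the products of the truncations converge to $\varphi \, \rd \psi$ in $L^{3/2} \subset \dot{H}^{-1/2}$, for each $t$ and boundedly in $t$, so the general case follows by Fatou's lemma.

Split $\varphi \, \rd \psi$ according to which factor has the higher frequency. In the terms where this is $\psi$, use Leibniz's rule to move the derivative to $\varphi$. The result is
\begin{equation} \label{eq:identity}
	\varphi \, \rd \psi = \rd W + \sum_{\lambda} R^{\lambda},
\end{equation}
where
\[
	W = \sum_{\lambda} \sum_{\mu < \lambda} \varphi_{\mu} \psi_{\lambda}, \qquad
	R^{\lambda} = \sum_{\mu \leq \lambda} \varphi_{\lambda} \, \rd \psi_{\mu} - \sum_{\mu < \lambda} \psi_{\lambda} \, \rd \varphi_{\mu}.
\]
For $q \in \{2, 4\}$, H\"older's inequality gives
\[
	\nrm{\varphi_{\lambda} \, \rd \psi_{\mu}}_{L^{2}_{x} L^{q/2}_{t}} \leq \lambda^{\theta - 1} \mu^{\theta} a_{\lambda}(\varphi) a_{\mu}(\psi),
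\]
and likewise with $\varphi$ and $\psi$ exchanged. Since $\theta > 0$, the kernel $(\mu/\lambda)^{\theta} 1_{\mu \leq \lambda}$ is bounded on $\ell^{2}(2^{\mathbb{Z}})$. Therefore
\begin{equation} \label{eq:R}
	\sum_{\lambda} \lambda^{1 - 2 \theta} \nrm{R^{\lambda}}_{L^{2}_{x} L^{q/2}_{t}} \lesssim \nrm{\varphi}_{Z_{q}} \nrm{\psi}_{Z_{q}}.
\end{equation}

Take $q = 4$, so that $1 - 2 \theta = 0$. Since $P \nb W = 0$, the spatial components of \eqref{eq:identity} give \eqref{eq:para:x}.

Take $q = 2$, so that $1 - 2 \theta = 1/2$. The spatial Fourier transform of $R^{\lambda}$ is supported in $|\xi| \leq 4 \lambda$. By \eqref{eq:bernstein},
\[
	\Big\Vert \int_{0}^{t} R^{\lambda} \ud s \Big\Vert_{B} \lesssim \lambda^{1/2} \nrm{R^{\lambda}}_{L^{2}_{x} L^{1}_{t}},
\]
and the sum over $\lambda$ is controlled by \eqref{eq:R}. The term $\rd_{t} W$ contributes $W(t) - W(0)$. At any fixed time, \eqref{eq:bernstein} gives
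\[
	\nrm{W}_{B} \lesssim \sum_{\mu < \lambda} \lambda^{1/2} \nrm{\varphi_{\mu}}_{\infty} \nrm{\psi_{\lambda}}_{2}
	\lesssim \sum_{\mu < \lambda} \Big( \frac{\mu}{\lambda} \Big)^{1/2} \nrm{\nb \varphi_{\mu}}_{2} \nrm{\nb \psi_{\lambda}}_{2}
	\lesssim \nrm{\nb \varphi}_{2} \nrm{\nb \psi}_{2}.
\]
This proves \eqref{eq:para:t}.
\end{proof}

\section{Proof of Theorem \ref{thm:evol}: The time evolution} \label{sec:evol}
\subsection{Solution of the reduced system}
Let $X$ be the space of pairs $(u, v) \in S \times Y$ of $\g$-valued vector fields with $\dv u = 0$, and write $A = u + v$. For any $(\Ab, \Eb) \in \calH$, whether or not it satisfies the constraint, consider the system
\begin{gather}
	\Box u = P N(A), \qquad (u, \rd_{t} u)\vert_{t=0} = (P \Ab, P \Eb), \label{eq:u} \\
	v(t) = \Qlo \Big( \Ab + t \Eb + \int_{0}^{t} (t-s) N(A)(s) \ud s \Big) - K \int_{0}^{t} [A^{j}, \rd_{t} A_{j}](s) \ud s. \label{eq:v}
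\end{gather}
After solving the wave equation in \eqref{eq:u}, we may write the system for $y = (u,v)$ as
\begin{equation} \label{eq:fixed}
	y = \Lambda_{1}(\Ab, \Eb) + \Lambda_{2}(y, y) + \Lambda_{3}(y, y, y),
\end{equation}
where $\Lambda_{k}$ is $k$-linear and commutes with translations. We check that each $\Lambda_{k}$ is bounded, with values in $X$.

\pfstep{The wave equation}
By the energy inequality, it suffices to bound the terms of $P N(A)$ in $L^{1}_{t} L^{2}_{x}$. The cubic terms are bounded using $\dot{H}^{1} \subset L^{6}$. The quadratic terms with at least one factor $v$ are bounded by \eqref{eq:product}. Since $\dv u = 0$, the only other terms in \eqref{eq:N} are $2 P [u^{j}, \rd_{j} u]$ and $- P [u^{j}, \nb u_{j}]$. The first is bounded by Proposition \ref{prop:null}, and the second by \eqref{eq:para:x} and Lemma \ref{lem:Z}.

\pfstep{The low frequency part of $v$}
The terms of $N(A)$ are bounded in $C(I, L^{3/2} + L^{2})$, and $\Qlo$ maps $L^{3/2} + L^{2}$ into $H^{2}$. So the contributions of $\Eb$ and $N(A)$ to \eqref{eq:v} are bounded in $C^{1}(I, H^{2}) \subset Y$. Moreover, $\nrm{\Qlo \Ab}_{Y} \lesssim \nrm{\nb \Ab}_{2}$ by \eqref{eq:bernstein}.

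\pfstep{The high frequency part of $v$}
Let $w$ be the last term in \eqref{eq:v}. By \eqref{eq:K}, $w$ is bounded in $C^{1}(I, H^{1/2})$. The symbol of $\nb K$ is bounded, so \eqref{eq:para:t} and Lemma \ref{lem:Z} bound $\sup_{t} \nrm{\nb w(t)}_{B}$. In particular $w(t)$ is bounded in $H^{3/2}$, and $w \in C(I, H^{1})$ by interpolation. Thus $w$ is bounded in $Y$.

\smallskip
The difference of the two sides of \eqref{eq:fixed} is therefore a good map from $\calH \times X$ to $X$, and its derivative in $y$ at the origin is the identity. By Lemma \ref{lem:good}(1), the system is solved by a good map $(\Ab, \Eb) \mapsto (u,v)$. We define $\calR(\Ab, \Eb) = A = u + v$.

For $t \in I$, consider the operator on $L^{2}$ vector fields
\[
	L_{t} Z = Z + K [A^{j}(t), Z_{j}].
\]
By \eqref{eq:K}, we may shrink the domain of $\calR$ so that $\nrm{L_{t} - 1}_{L^{2} \to L^{2}} \leq 1/2$ for all $t$. Then $L_{t}$ is invertible. Since $K \dv = \Qhi$, we have for $Z \in L^{2}$
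\begin{equation} \label{eq:L}
	\D^{j} Z_{j} = 0 \text{ at time } t \quad \Longrightarrow \quad L_{t} Z = (1 - \Qhi) Z.
\end{equation}

\subsection{Return to the Yang-Mills equations}
Assume now that $(\Ab, \Eb)$ is regular and satisfies \eqref{eq:constraint} and $\Qhi \Ab = 0$. By Lemma \ref{lem:good}(2), $\rd A \in C(I, H^{m})$ for every $m$. Put $E = \rd_{t} A$ and $M_{i} = \D^{j} F_{ji}$. Then
\[
	M = \Delta P A + N(A) \in C(I, L^{2}), \qquad \D^{i} M_{i} = \tfrac{1}{2} [F^{ij}, F_{ji}] = 0.
\]
Since $u = PA$, equations \eqref{eq:u} and \eqref{eq:v} give
\begin{equation} \label{eq:reduced}
	L_{t} E = (1 - \Qhi) E, \qquad \rd_{t} (1 - \Qhi) E = (1 - \Qhi) M.
\end{equation}

\pfstep{Step 1: The initial data}
By construction, $A(0) = (1 - \Qhi) \Ab = \Ab$ and $(1 - \Qhi) E(0) = (1 - \Qhi) \Eb$. By \eqref{eq:reduced}, \eqref{eq:constraint} and \eqref{eq:L}, the last identity says that $L_{0} E(0) = L_{0} \Eb$. Hence $E(0) = \Eb$.

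\pfstep{Step 2: The Amp\`ere law}
As $A \in C^{1}(I, L^{6})$, the operators $L_{t}$ and $L_{t}^{-1}$ are $C^{1}$ in $t$, in the operator norm. So \eqref{eq:reduced} shows that $E = L_{t}^{-1} (1 - \Qhi) E$ lies in $C^{1}(I, L^{2})$. Differentiate the first equation in \eqref{eq:reduced}, and note that $(\rd_{t} L_{t}) E = K [E^{j}, E_{j}] = 0$. Using the second equation and \eqref{eq:L}, we get
\[
	L_{t} \, \rd_{t} E = (1 - \Qhi) M = L_{t} M.
\]
Hence $\rd_{t} E = M$, which is \eqref{eq:ampere}.

\pfstep{Step 3: The Gauss law}
We now have $\rd_{t} (\D^{j} E_{j}) = \D^{j} M_{j} + [E^{j}, E_{j}] = 0$. By Step 1 and \eqref{eq:constraint}, $\D^{j} E_{j}$ vanishes at $t = 0$, so \eqref{eq:gauss} holds on $I$. This proves Theorem \ref{thm:evol}, and with it the Main Theorem. \qed

\end{document}
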